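\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbE}{\mathbb E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cP}{\mathcal P}
\newcommand{\ind}{\mathbf 1}

\title[Disorder relevance for branched polymers]{Disorder relevance for lattice animals and lattice trees in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, in any non-degenerate IID environment on $\Z^3$, the quenched growth constant of site animals and of lattice trees is strictly smaller than the annealed one. In particular, for every $p<1$ a percolation cluster contains exponentially fewer animals and trees than the first moment predicts. The proof assumes nothing about critical exponents.
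\end{abstract}

\maketitle

\section{Introduction}

\subsection{The model}
We consider two classical models of branched polymers on $\Z^d$, $d\ge2$. A \emph{site animal} is a finite connected induced subgraph of $\Z^d$, and a \emph{lattice tree} is a finite connected subgraph without cycles. One of the two models is fixed throughout, and its elements are called \emph{polymers}. The size $|T|$ of a polymer is its number of sites. A polymer is \emph{rooted} if it contains the origin, and a \emph{shape} is a polymer modulo translation.

Let $a_n$ be the number of shapes of size $n$. This sequence is supermultiplicative \cite{Klarner,Klein}, and
\begin{equation}\label{eq:lambda}
\lambda:=\lim_{n\to\infty}a_n^{1/n}\in(1,\infty),\qquad a_n\le\lambda^n\quad\text{for every }n.
\end{equation}

The environment is a family $(\eta_x)_{x\in\Z^d}$ of IID non-negative random variables, with law $\bbP$. We assume only that $\bbE\eta_0=1$ and that $\eta_0$ is not constant. The partition function and its normalized version are
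\[
Z_n:=\sum_{T\ni0,\ |T|=n}\ \prod_{x\in T}\eta_x,\qquad W_n:=\lambda^{-n}Z_n .
\]
For lattice trees we also allow the variables $\eta$ to sit on the edges, in which case the product runs over the edges of $T$.

The basic example is percolation. If $\eta_x=p^{-1}\ind_{\{x\text{ is open}\}}$, then $p^nZ_n$ is the number of rooted polymers of size $n$ in the open cluster of the origin.

\subsection{Quenched and annealed growth: the Harris criterion}
Since $\bbE Z_n=na_n$, the annealed growth constant is $\lambda$. The quenched growth constant $\limsup_nZ_n^{1/n}$ is almost surely at most $\lambda$. We say that \emph{there is a gap} if, for some $\lambda'<\lambda$,
\[
\limsup_{n\to\infty}Z_n^{1/n}\le\lambda'\qquad\bbP\text{-a.s.}
\]
The question is whether arbitrarily weak disorder opens a gap.

According to the Harris criterion \cite{Harris}, it should do so when $d\nu<2$, where $n^\nu$ is the typical diameter of a polymer of size $n$ in the pure model. In dimension three Parisi and Sourlas \cite{PS} predicted $\nu=1/2$. This value has been established for a continuum model \cite{BI,KW}. On $\Z^3$, however, we know of no proof even of $\nu\le2/3$.

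The closest earlier result is due to Lacoin \cite{L14}. He proved that there is a gap for self-avoiding walks on the planar percolation cluster for every $p<1$, and observed that the argument extends to planar trees and animals. For walks in higher dimension he showed that $d\nu<2$ implies $Z_n/\bbE Z_n\to0$ in probability, without an exponential rate. The planar argument can dispense with exponents because a connected set of diameter $R$ has at least $R$ sites, and $R=R^{d/2}$ when $d=2$. In dimension three this is no longer enough, and to our knowledge the problem has remained open.

\subsection{Presentation of the results}
Our main result settles the three-dimensional case.

\begin{theorem}\label{th:main}
Let $d=3$. For site animals and for lattice trees, and for every law of the environment, there is a gap.
\end{theorem}

In particular, for site percolation on $\Z^3$ with any $p\in(0,1)$, the number of open rooted animals or trees of size $n$ has upper growth rate strictly below $p\lambda$. The same holds for trees in bond percolation.

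The first step of the proof works in every dimension.

\begin{theorem}\label{th:moment}
Let $d\ge2$. If there is no gap, then there exist $\varepsilon>0$ and $C<\infty$ such that $\bbE[W_n^{1+\varepsilon}]\le Cn^3$ for every $n$.
\end{theorem}

It yields a rigorous form of the Harris criterion.

\begin{cor}\label{th:harris}
Let $d\ge2$ and $\delta>0$. Suppose that, for infinitely many $n$, at least $\lambda^n\exp(-n^\delta)$ shapes of size $n$ have diameter at most $n^{2/d-\delta}$. Then there is a gap for every law of the environment.
\end{cor}

\begin{rem}
The predicted exponents (see \cite{HNG}) satisfy the hypothesis of Corollary~\ref{th:harris} for all $d\le7$. We do not verify this hypothesis, so for $4\le d\le7$ our result is only conditional. Theorem~\ref{th:main} is proved by contradiction and gives no estimate on the size of the gap.
\end{rem}

\subsection{Method and organization of the paper}
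We suppose that there is no gap and proceed in four steps.
\begin{enumerate}
\item In Section~\ref{sec:cg} we prove Theorem~\ref{th:moment}. It implies that no family of polymers with polynomially small annealed weight can leave a strong trace in the environment.
\item In Section~\ref{sec:glue} we glue independent polymers into a comb. If they rarely touched each other, and were too numerous, the combs would violate \eqref{eq:lambda}. So polymers with small overlap are scarce.
\item In Section~\ref{sec:cover} we show that in dimension three they are too scarce to fill a large polymer. Almost every polymer therefore has overlap of order one in every window of scales. The counting tools for this step are collected in Section~\ref{sec:cut}.
\item Overlap of order one at all scales corresponds to the marginal case $d\nu=2$. In Section~\ref{sec:amp} we nest one polynomial statistic per window, and obtain a trace strong enough to contradict step (1).
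\end{enumerate}

The combination of a change of measure with coarse graining was developed for pinning models and directed polymers, see \cite{DGLT,L09}. Multilinear statistics of the environment were used to treat a marginal case in \cite{GLT} and \cite[Ch.~5]{L09}. The insertion argument of Section~\ref{sec:cg} is a quantitative version of the pattern theorem of Madras \cite{Madras}, and Theorem~\ref{th:moment} has a sharper analogue for directed polymers \cite{JL}. The link between mutual avoidance and mean-field counting, which underlies step (2), is classical \cite{BFG,HS}.

\subsection{Some notation}
We set $\Lambda_r:=[-r,r]^d\cap\Z^d$. The \emph{weight} of a family $\cD$ of shapes, or of rooted polymers, is
\[
w(\cD):=\sum_{A\in\cD}\lambda^{-|A|}.
\]
By \eqref{eq:lambda}, the shapes of size at most $n$ have total weight at most $n$. The norm and scalar product of $\ell^2(\Z^d)$ are $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$. The letters $c,C$ denote positive constants which depend only on the model and on the law of $\eta$, and may change from line to line.

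\section{Change of measure and coarse graining}\label{sec:cg}

\subsection{The tilted measures}
For a polymer $T$, let $\bbP_T$ be the probability measure with density $\prod_{x\in T}\eta_x$ with respect to $\bbP$. It is a product measure, it increases stochastically with $T$, and
\[
\bbE[W_nX]=\sum_{T\ni0,\ |T|=n}\lambda^{-n}\,\bbE_T[X].
\]
It is convenient to extract from the environment infinitely many independent fields of signs.

\begin{lemma}\label{th:signs}
There is $\beta>0$ such that, after enlarging the probability space, one can define variables $\xi^i_x\in\{-1,1\}$, for $i\ge0$ and $x\in\Z^d$, with the following properties. Under $\bbP$ they are IID and centered. Under $\bbP_T$ they are independent, centered for $x\notin T$, and of mean at least $\beta_i:=2^{-i}\beta$ for $x\in T$.
\end{lemma}

\begin{proof}
Set $h(\eta):=\ind_{\{\eta>1\}}-\bbP(\eta_0>1)$ and $b:=\bbE[\eta_0h(\eta_0)]=\bbE(\eta_0-1)_+\in(0,1]$. Let $\beta:=b/4$ and $H(\xi):=\prod_{i\ge0}(1+\beta_i\xi^i)$, so that $|H-1|\le e^{b/2}-1\le b$. Given $\eta$, draw the sequences $(\xi^i_x)_{i\ge0}$ independently for different $x$, with density $1+h(\eta_x)(H-1)/b$ with respect to the law of fair signs. The average of this density is $1$ under the law of $\eta_x$, and $H$ under its size-biased law.
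\end{proof}

\begin{rem}
For an environment on edges, attach in the same way two sequences of signs to each edge, one for each endpoint, with $\beta$ halved. For each $(x,i)$, let $\xi^i_x$ copy the corresponding sign of a uniformly chosen edge at $x$. The lemma then holds with $\beta/(4d)$ for every tree that has an edge, and $\xi_x^i$ involves only the edges at $x$. The rest of the paper applies unchanged.
\end{rem}

\subsection{Proof of Theorem~\ref{th:moment}}
Fix $n\ge1$ and $t>0$, and set
\[
E:=\{W_n>t\},\qquad q:=\frac{\bbE[W_n\ind_E]}{2n}\le\frac12 .
\]
We may assume $q>0$. The next proposition says that $E$ cannot be much rarer than its contribution to the mean, unless there is a gap.

\begin{proposition}\label{th:rare}
There are constants $J_0,C_1\ge1$, independent of $n$ and $t$, with the following property. If $\bbP(E)\le J^{-C_1}$ for some integer $J\ge\max(J_0,n/q)$, then there is a gap.
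\end{proposition}

\begin{proof}[Proof of Theorem~\ref{th:moment}]
If there is no gap, the proposition gives $\bbP(E)\ge(q/(2J_0n))^{C_1}$. On the other hand $\bbP(E)\le n/t$. Hence
\[
\bbE[W_n\ind_{\{W_n>t\}}]\le4J_0n^3t^{-1/C_1}.
\]
Take $\varepsilon=1/(2C_1)$ and integrate against $\varepsilon t^{\varepsilon-1}\,dt$, using the bound $\bbE W_n\le n$ for $t\le1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{th:rare}]
Let $\cC$ be the family of rooted polymers $A$ of size $n$ with $\bbP_A(E)\ge q$. The other rooted polymers contribute at most $qn$ to $\bbE[W_n\ind_E]=2qn$, so $w(\cC)\ge q$.

Tile $\Z^d$ with cubes of side $L:=(2n+5)^2J$. Each cube $Q$ consists of $m:=((2n+5)J)^d$ subcubes of side $2n+5$, and $m^2/L^d=J^d$. Divide the cubes into $2^d$ classes according to the parity of their coordinates. Within a class, the enlarged cubes $Q^+:=Q+\Lambda_{n+1}$ are disjoint and non-adjacent. We make two definitions.
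\begin{itemize}
\item A polymer $T$ \emph{charges} $Q$ if $|T\cap Q|\ge m$, or if $T$ contains $x+A$ as a subgraph for some $x\in Q$ and $A\in\cC$.
\item The cube $Q$ is \emph{lit} if $\sum_{x\in Q}\xi^0_x\ge\beta m/2$, or if the translate of $E$ by some $x\in Q$ occurs.
\end{itemize}
Both properties are determined inside $Q^+$. By Hoeffding's inequality,
\[
\bbP(Q\text{ is lit})\le\pi:=L^d\,\bbP(E)+\exp(-\beta^2J^d/8).
\]
If $T$ charges $Q$ and $J_0$ is large, then $\bbP_T(Q\text{ is lit})\ge q$. This follows from Hoeffding's inequality in the first case, and from the fact that $E$ is increasing in the second.

\smallskip\noindent\emph{Step 1: most polymers charge many cubes.}
Let $N$ be large, and set $\gamma:=q/(64\lambda(2L)^{3d})$ and $k:=\lfloor\gamma N\rfloor$. Every polymer of size $N$ meets at least $N/(2L)^d$ cubes of some class. Fix a class, and let $\cB$ be the family of rooted polymers of size $N$ which meet that many cubes of the class but charge fewer than $k$ of them.

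Let $T\in\cB$, let $Q$ be an uncharged cube of the class which meets $T$, and let $A\in\cC$. Some subcube of $Q$ is disjoint from $T$. If $x$ is its center, then $x+A$ is at graph distance at least $3$ from $T$. Move $x$ one step at a time inside $Q$ toward a site of $T$, and stop when this distance equals $2$. Then join $x+A$ to $T$ through one new site $y\in Q^+$, together with two edges in the case of trees. The resulting polymer charges $Q$.

Perform this operation in $k$ cubes, chosen among the at least $N/(2(2L)^d)$ available ones. The outcome has size $N':=N+k(n+1)$ and charges fewer than $2k$ cubes of the class. To reverse the operation it suffices to know which of these cubes were used, and the sites $x,y$ for each of them. Indeed, once the sites $y$ are deleted, $x+A$ is the component of $x$. Therefore
\[
|\cB|\Big(\frac{N}{2(2L)^dk}\Big)^k(q\lambda^n)^k\le4^k(2L)^{2dk}N'\lambda^{N'},
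\]
which gives $w(\cB)\le N'8^{-k}$.

\smallskip\noindent\emph{Step 2: no polymer finds many lit cubes.}
Let $H_N$ be the event that some rooted polymer of size $N$ meets at least $qk/2$ lit cubes of a single class. Group the cubes into larger ones of side $L':=L\lceil C_2/(q\gamma)\rceil$. A rooted polymer of size $N\ge L'$ meets a connected set of at most $CN/L'$ large cubes, and there are at most $e^{CN/L'}$ such sets.

Since $n\le J$ and $1/q\le J$, the side $L'$ is bounded by a fixed power of $J$. So $\pi(L')^d\le1$ if $C_1$ and $J_0$ are large, depending on $C_2$. For a given set of large cubes and a given class, the number $X$ of lit cubes is a sum of independent indicators, and thus $\bbE e^X\le e^{CN/L'}$. Choosing the constant $C_2$ large, we obtain
\[
\bbP(H_N)\le2^de^{CN/L'-qk/2}\le2^de^{-qk/4}.
\]

\smallskip\noindent\emph{Step 3: conclusion.}
If $T$ charges $k$ cubes of one class, Chernoff's bound gives $\bbP_T(H_N^c)\le e^{-qk/8}$. By Step 1,
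\[
\bbE[W_N\ind_{H_N^c}]\le2^dN'8^{-k}+Ne^{-qk/8}.
\]
Both this quantity and $\bbP(H_N)$ decay exponentially in $N$. Markov's inequality and the Borel--Cantelli lemma show that there is a gap.
\end{proof}

\subsection{Consequences for the pure model}
For a function $V$ on $\Z^d$ we write $V(A):=\sum_{x\in A}V(x)$. The \emph{profile} of a random rooted polymer $A$ is the function $g(x):=\mathrm{Prob}(x\in A)$.

\begin{lemma}\label{th:transport}
Assume that there is no gap, and let $n\ge2$.
\begin{itemize}
\item[(i)] Let $\cC$ be a family of rooted polymers of size at most $n$, and let $S$ be a bounded random variable with $\bbE_AS\ge t$ for all $A\in\cC$. Then
\[
w(\cC)\le n^C\exp\big(-c\,(t-\log\bbE e^S)\big).
\]
\item[(ii)] If $V\ge0$, $\|V\|\le1$ and $t\ge0$, then the rooted polymers of size at most $n$ with $V(A)\ge t$ have weight at most $n^Ce^{-ct^2}$.
\item[(iii)] Suppose that a random rooted polymer of size at most $n$ takes each value $A$ with probability at most $n^K\lambda^{-|A|}$. Then its profile satisfies $\|g\|^2\le C_K\log n$.
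\end{itemize}
\end{lemma}

\begin{proof}
Let $c:=\varepsilon/(1+\varepsilon)$. Jensen's inequality, H\"older's inequality and Theorem~\ref{th:moment} give
\[
w(\cC)e^{ct}\le\sum_{A\in\cC}\lambda^{-|A|}\bbE_Ae^{cS}\le\sum_{j\le n}\bbE[W_je^{cS}]\le n^C(\bbE e^S)^c,
\]
which is (i).

For (ii), apply (i) to $S:=\beta t\sum_{x\in\Lambda_n}V(x)\xi^0_x$. We have $\bbE_AS\ge\beta^2t^2$ and $\log\bbE e^S\le\beta^2t^2/2$.

For (iii), take $V:=g/\|g\|$. The mean of $V(A)$ is $\|g\|$, and by (ii) the probability that $V(A)\ge t$ is at most $n^{C+K}e^{-ct^2}$. Integrating over $t$ gives the claim.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{th:harris}]
Suppose that there is no gap, and apply (ii) to the normalized indicator of $\Lambda_R$ with $R=n^{2/d-\delta}$. The shapes of size $n$ and diameter at most $R$ then have weight at most $n^C\exp(-cn^{d\delta})$. This contradicts the hypothesis.
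\end{proof}

\section{Cutting a polymer into pieces}\label{sec:cut}

From now on $d=3$. A \emph{sub-polymer} of $T$ is a connected induced subgraph of $T$. An \emph{$m$-cell} is a polymer with size in $[m,6m]$.

We fix for each shape a spanning tree, rooted at one of its leaves, so that each site has at most five children. The \emph{fringe} $F(v)$ is the sub-polymer formed by $v$ and its descendants. Two fringes are either disjoint or nested.

\begin{lemma}\label{th:cells}
\begin{itemize}
\item[(i)] Every polymer of size at least $m$ can be partitioned into sub-polymers which are $m$-cells.
\item[(ii)] Let $\cD$ be a family of shapes. Consider the pairs formed by a shape $T$ and a partition of $T$ into $k$ sub-polymers of size at most $L$, at least $j$ of which have their shape in $\cD$. The sum of $\lambda^{-|T|}$ over these pairs is at most $(48L^3)^k(w(\cD)/L)^j$.
\item[(iii)] The shapes of $m$-cells have total weight at least $cm^{-2}$.
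\item[(iv)] Let $m$ be large, $N\ge m^3$ and $w(\cD)\le e^{-\sqrt m}$. Outside a family of shapes of weight at most $\exp(-N^{2/3})$, every $N$-cell has a partition into $m$-cells in which those with shape in $\cD$ cover at most a fraction $6m^{-1/3}$ of the sites.
\end{itemize}
\end{lemma}

\begin{proof}
(i) If the size exceeds $6m$, remove a minimal fringe of size at least $m$. It has at most $5m$ sites, so we can conclude by induction.

(ii) Choose $k-1$ edges of $T$ which connect the parts, and view the parts as the nodes of a plane rooted tree. There are at most $4^k$ such trees, and at most $2^k$ ways to designate $j$ nodes with shape in $\cD$. The shapes contribute at most $w(\cD)^jL^{k-j}$. Each connecting edge is specified in at most $6L^2$ ways. These data determine the pair.

(iii) Let $w$ be this weight. By (i) and (ii),
\[
a_n\lambda^{-n}\le\sum_{k\ge n/(6m)}\big(48(6m)^2w\big)^k .
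\]
The left-hand side does not decay exponentially, so $48(6m)^2w\ge1$.

(iv) A partition of an $N$-cell $T$ into $m$-cells has $k$ parts, with $N/(6m)\le k\le|T|/m$. If at most $km^{-1/3}$ of them are in $\cD$, the conclusion holds. By (ii), the other shapes have weight at most
\[
\sum_{k\ge N/(6m)}\big(48(6m)^3e^{-m^{1/6}}\big)^k\le e^{-N/m}\le\exp(-N^{2/3}).\qedhere
\]
\end{proof}

\begin{lemma}\label{th:fringe}
Let $\cD$ be a family of shapes with sizes in $[m,2m)$. Let $n\ge2m$ and $\ell\ge48nm\,w(\cD)$. Then the shapes of size $n$ having at least $\ell$ fringes in $\cD$ have weight at most $n2^{-\lfloor\ell/(2m)\rfloor}$.
\end{lemma}

\begin{proof}
Set $k:=\lfloor\ell/(2m)\rfloor$. The fringes in $\cD$ which meet a given one form a nested chain with distinct sizes, so there are at most $m$ of them. Each shape under consideration therefore has at least $(\ell/2)^k/k!$ sets of $k$ disjoint fringes in $\cD$.

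Removing such a set leaves a shape of size at most $n$. The original shape and the set are recovered from an unordered list of $k$ distinct attachments. Each attachment consists of a site, a direction, a shape in $\cD$ and a site of that shape. The weight to be estimated, multiplied by $(\ell/2)^k/k!$, is thus at most $n\,(12nm\,w(\cD))^k/k!$.
\end{proof}

\section{Polymers with small overlap are scarce}\label{sec:glue}

In the rest of the paper we assume that there is no gap. Let $r$ be a large integer, and set
\begin{equation}\label{eq:scales}
M:=\lceil\exp((\log r)^4)\rceil,\qquad N:=M^7 .
\end{equation}
The notation $o(\cdot)$ refers to $r\to\infty$. Let $\chi$ be the uniform law on $\{2,4,\dots,2r\}^3$.

\subsection{The gluing estimate}
For a shape $A$, let $g_A$ be the profile of $A$ rooted at a uniform site, that is
\[
g_A(x):=\frac1{|A|}\#\{(o,v)\in A^2:\ v-o=x\}.
\]
For a law $\pi$ on shapes, set $g_\pi:=\sum_A\pi(A)g_A$. Let $\cP_m$ be the set of laws carried by shapes with size in $[m^{0.99},m]$ and such that
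\begin{equation}\label{eq:Pm}
\pi(A)\le m^{1.45}\lambda^{-|A|}\quad\text{for every }A.
\end{equation}
This is a compact convex set, possibly empty. What matters about the exponent $1.45$ is that it lies below the mean-field value $3/2$.

\begin{proposition}\label{th:glue}
For $r$ large, every $m\in[M^{0.005},M]$ and every $\pi\in\cP_m$ satisfy $\|g_\pi*\chi\|\ge c_0:=1/400$.
\end{proposition}

\begin{proof}
Suppose that $\|g_\pi*\chi\|<c_0$. We build a random polymer whose entropy is too large. A \emph{block} is a polymer with two marked sites, and its \emph{displacement} is the vector from the first mark to the second.

\smallskip\noindent\emph{Step 1: the blocks.}
A \emph{big block} is a shape with law $\pi$, equipped with two independent uniform marks. It takes each value $A$ (marks included) with probability at most $m^{-0.53}\lambda^{-|A|}$. The atoms of the law of its displacement are at most $m^{-0.99}$. Seen from either mark its profile is $g_\pi$, and $\|g_\pi\|^2\le C\log m$ by Lemma~\ref{th:transport}(iii).

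We now construct connectors. Let $R:=12r^3$ and $1\le s\le r$. A $2r^3$-cell has two sites whose coordinates along some axis differ by exactly $s$. By Lemma~\ref{th:cells}(iii), symmetry and the pigeonhole principle, there is $x\in\Lambda_R$ with $x_1=s$ such that the polymers of size at most $R$ containing $0$ and $x$ have weight at least $r^{-C}$. Draw one of them with probability proportional to its weight, and mark it at $0$ and $x$. Follow it by an independent copy transformed by $(x_1,x_2,x_3)\mapsto(x_1,-x_2,-x_3)$. The two displacements add up to $(2s,0,0)$.

Do this for each of the three axes, with three independent uniform values of $s$. We obtain a chain of six \emph{small blocks}, called an \emph{arm}, whose total displacement has law $\chi$. Given the values of $s$, the small blocks are independent. Each takes any value $A$ with probability at most $r^C\lambda^{-|A|}$, and its profile seen from either mark has squared norm at most $C\log r$.

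\smallskip\noindent\emph{Step 2: the comb.}
Take $101$ big blocks $B_0,\dots,B_{50},B'_1,\dots,B'_{50}$ and $150$ arms, all independent. For each $j\in\{1,\dots,50\}$, three arms start from a common point $z_j$. They end at the second mark of $B_{j-1}$, at the first mark of $B_j$ and at the first mark of $B'_j$, respectively. The first mark of $B_0$ is at the origin, and this fixes the position of every block. The blocks are thus the edges of an abstract comb. Its $52$ leaves are called \emph{terminals}.

Say that two sites are \emph{in contact} if they are equal or adjacent. Two blocks are \emph{remote} if a big block lies strictly between them on the comb. Let $Y$ be the set of sites of small blocks which are in contact with another block. We claim that, with probability at least $1/2$,
\begin{itemize}
\item[(a)] no two big blocks are in contact;
\item[(b)] no two remote blocks are in contact;
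\item[(c)] $|Y|\le y:=C\sqrt{\log r\,\log m}$.
\end{itemize}

The path of the comb between two big blocks begins and ends with two distinct arms. Seen from the starting points of these arms, the two blocks are independent and each covers a site $x$ with probability $(g_\pi*\chi)(x)$. The vector between these starting points is independent of both. By the Cauchy--Schwarz inequality, the expected number of pairs of sites in contact is at most $7\|g_\pi*\chi\|^2$. So (a) fails with probability at most $7\binom{101}2c_0^2<1/4$.

For a pair containing a small block, condition on all the values of $s$. View each of the two blocks from the mark at which the path between them arrives, and call the profiles $g$ (for the small block) and $g'$. The vector between these two marks is independent of both blocks. The expected number of contacts is therefore at most
\[
7\|g\|\,\|g'\|\le C\sqrt{\log r\,\log m}.
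\]
By Markov's inequality, (c) fails with probability at most $1/8$ if the constant in $y$ is large.

If such a pair is remote, the law of the vector has atoms at most $m^{-0.99}$, and hence $\ell^2$ norm at most $m^{-0.495}$. The expected number of contacts is then at most $7R\,\|g'\|\,m^{-0.495}=o(1)$. The claim follows.

Call a configuration of blocks \emph{regular} if (a), (b) and (c) hold. By (a), a site outside $Y$ belongs to at most one block, and two adjacent sites of the union outside $Y$ belong to the same block.

To a regular configuration we associate a polymer $\Gamma$. For animals, $\Gamma$ is the union of the blocks. For trees, $\Gamma$ is a spanning tree of the union which contains all the edges having no endpoint in $Y$. Such a tree exists because those edges form a forest. In both cases $|\Gamma|\le102m$, and the probability of the configuration is at most
\begin{equation}\label{eq:prob}
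(m^{-0.53})^{101}\,r^C\,\lambda^{-|\Gamma|}.
\end{equation}

\smallskip\noindent\emph{Step 3: decoding.}
We show that at most $m^{o(1)}$ regular configurations have a given $\Gamma$ and given terminals. In this step, connectivity refers to nearest-neighbor paths in the set of sites of $\Gamma$.

Let $\cJ_j$ be the union of the three arms starting from $z_j$. It is connected and has at most $18R$ sites. Consider the three terminals which belong to $B_0$, $B'_j$ and $B_{50}$. By (a) and (b), every path between two of them meets $\cJ_j$.

Two connected sets $\cJ,\cJ'$ with this separation property must intersect. Otherwise $\cJ'$ lies in one component $D$ of $\Gamma\setminus\cJ$, and $D$ contains at most one of the three terminals. The other two are then joined in the connected set $\Gamma\setminus D$, which avoids $\cJ'$. This is a contradiction.

It follows that $\Gamma$ and the terminals confine each $\cJ_j$ to a box of side $CR$. There are thus at most $R^{Cy}$ possibilities for $Y$. The set $\Gamma\setminus Y$ has at most $6y$ components, each contained in a single block. To recover the configuration, we specify the block of each component, the blocks containing each site of $Y$ and each lattice edge incident to $Y$, and the non-terminal marks, which all lie in $Y$.

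The total number of possibilities is at most $\exp(Cy\log r)$. This is $m^{o(1)}$, because $\log m\ge0.005(\log r)^4$.

\smallskip\noindent\emph{Step 4: counting.}
Sum \eqref{eq:prob} over the regular configurations. The shapes $\Gamma$ have total weight at most $102m$, and the terminals can be chosen in at most $(102m)^{52}$ ways. We obtain
\[
\tfrac12\le(102m)^{53}\,m^{-53.53+o(1)},
\]
which is false for $r$ large.
\end{proof}

\subsection{Choice of a kernel}
Convexity turns Proposition~\ref{th:glue} into a statement on individual shapes. Let $m_j:=M^{0.99^j}$. For $0\le j\le527$ we have $m_j\in[M^{0.005},M]$, and the intervals $[m_{j+1},m_j]$ cover $[M^{0.005},M]$.

If $\cP_{m_j}$ is non-empty, let $f_j$ be the element of minimal norm of the convex set $\{g_\pi*\chi:\pi\in\cP_{m_j}\}$, divided by its norm. Otherwise let $f_j:=0$. By minimality and Proposition~\ref{th:glue},
\[
\langle f_j,g_\pi*\chi\rangle\ge c_0\qquad\text{for all }\pi\in\cP_{m_j}.
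\]
Consequently
\begin{equation}\label{eq:scarce}
w\big(\{A:\ m_{j+1}\le|A|\le m_j,\ \langle f_j,g_A*\chi\rangle<c_0\}\big)<m_j^{-1.45},
\end{equation}
since otherwise the normalized weights on this family would define an element of $\cP_{m_j}$.

Set $f:=\frac1{528}\sum_{j=0}^{527}f_j$ and
\[
V(x):=\sum_u\chi(u)f(x+u),\qquad U(x):=\frac1{|\Lambda_{3r}|}\sum_{u\in\Lambda_{3r}}f(x+u).
\]
Both functions are non-negative, have norm at most $1$ and vanish outside $\Lambda_{2M}$. Moreover
\begin{equation}\label{eq:U}
\max U\le r^{-3/2},\qquad U(x+z)\ge V(x)/343\quad\text{for all }x\in\Z^3,\ z\in\Lambda_r.
\end{equation}

For $v\in A$, put $h_A(v):=\sum_{o\in A}V(v-o)$. The average of $h_A$ over $A$ is $\langle f,g_A*\chi\rangle$. A shape with size in $[M^{0.005},M]$ is called \emph{good} if
\[
\sum_{v\in A}h_A(v)\ge\frac{c_0}{528}|A|\qquad\text{and}\qquad\max_{v\in A}h_A(v)\le\log M,
\]
and \emph{bad} otherwise. By Lemma~\ref{th:transport}(ii), the shapes violating the second condition have weight at most $M^Ce^{-c(\log M)^2}$. Together with \eqref{eq:scarce}, this gives
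\begin{equation}\label{eq:bad}
w(\{A\text{ bad}:\ |A|\ge m\})\le529\,m^{-1.45}\qquad\text{for }m\in[M^{0.005},M].
\end{equation}

\section{Overlap in every window of scales}\label{sec:cover}

We keep the notation of the previous section, and set $u_T(x):=\sum_{o\in T}U(x-o)$.

\begin{proposition}\label{th:window}
There is $c_1>0$ such that the following holds for all large $r$. Outside a family of shapes of weight at most $\exp(-N^{0.55})$, every $N$-cell $T$ carries a function $\rho:T\to[0,\log M]$ such that
\[
\sum_{v\in T}\rho(v)\ge c_1|T|,\qquad u_T(x)\ge\rho(v)\quad\text{for all }v\in T,\ x\in v+\Lambda_r .
\]
\end{proposition}

This is a consequence of the following covering property, in which $\theta:=10^{-4}$.

\begin{lemma}\label{th:cover}
For $r$ large, outside a family of shapes of weight at most $\exp(-N^{0.55})$, every $N$-cell $T$ contains disjoint good sub-polymers which cover at least $\theta|T|/4$ sites.
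\end{lemma}

\begin{proof}[Proof of Proposition~\ref{th:window}]
Set $\rho:=h_A/343$ on each of these good sub-polymers $A$, and $\rho:=0$ elsewhere. The required properties follow from the definition of a good shape and from \eqref{eq:U}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{th:cover}]
Call a shape $A$ \emph{compact} if, for some $v\in A$, at least half of its sites lie in $v+\Lambda_{|A|^{0.6}}$. Apply Lemma~\ref{th:transport}(ii) to the normalized indicator of $\Lambda_{(2m)^{0.6}}$, with $t=cm^{1-0.9}$. It shows that, for $m$ large, the compact shapes with size in $[m,2m)$ have weight at most
\begin{equation}\label{eq:compact}
m^C\exp(-cm^{0.2})\le m^{-4}.
\end{equation}
This is the step which requires the dimension to be three.

Write $n:=|T|$, and let $m$ range over the powers of two in $[M^{0.005},M]$. We apply Lemma~\ref{th:fringe} with the bounds \eqref{eq:bad} and \eqref{eq:compact}. Outside a family of weight at most $N^C2^{-N/(3M^3)}$, for every such $m$ the fringes of $T$ with size in $[m,2m)$ include
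\begin{equation}\label{eq:few}
\text{at most }nm^{-0.44}\text{ bad ones and at most }nm^{-2}\text{ compact ones.}
\end{equation}
Since $N/M^3=N^{4/7}$, this exceptional weight is less than $\frac12\exp(-N^{0.55})$.

The \emph{skeleton} of $T$ is the set of sites $v$ with $|F(v)|>M$. A \emph{bush} is a maximal fringe of size at most $M$, and it is \emph{large} if its size exceeds $M^{0.01}$. The skeleton and the bushes partition $T$. We distinguish two cases.

\smallskip\noindent\emph{Case 1: the large bushes cover at least $\theta n$ sites.}
Assume \eqref{eq:few}. The compact large bushes cover at most $\sum_m2n/m=o(n)$ sites.

In a non-compact large bush of size $s$, at least half of the sites $o$ are at distance more than $s^{0.6}$ from the root of the bush. Following the ancestors of such a site, we find at least $s^{0.6}/2$ fringes which contain $o$ and have size in $[s^{0.6}/2,s]\subset[2M^{0.005},M]$. If none of them is good, then
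\[
\sum_{F\ni o}|F|^{-0.6}\ge\frac12,
\]
where $F$ ranges over the bad fringes of size at least $2M^{0.005}$. By \eqref{eq:few}, the sum of the left-hand side over all $o\in T$ is
\[
\sum_F|F|^{0.4}\le\sum_m nm^{-0.44}(2m)^{0.4}=o(n).
\]
So the good fringes cover at least $\theta n/2-o(n)$ sites. The maximal good fringes are disjoint and cover the same sites, as required.

\smallskip\noindent\emph{Case 2: the large bushes cover fewer than $\theta n$ sites.}
Here the skeleton is long, and we cut it in many different ways. From now on $m:=\lceil\sqrt M\rceil$.

Detach the bushes of size at least $m$ and partition them into $m$-cells. This produces at most $\theta n/m$ parts. The \emph{load} of a skeleton site is one plus the total size of the remaining bushes attached to it, and is at most $5m$.

The skeleton has at most $n/M$ leaves, so it is a disjoint union of at most $n/M$ paths. Divide each path into consecutive groups of total load in $[m,6m)$, leaving a remainder of load less than $m$. Pair the first group with the second, the third with the fourth, and so on. The total number $k_0$ of pairs satisfies
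\[
k_0\ge\frac{(1-\theta)n-7mn/M}{12m}\ge\frac n{13m}.
\]

In the second group of each pair, choose a skeleton site and cut the path just after it. Keeping the remaining bushes attached, we obtain a partition of $T$ into sub-polymers of size at most $18m$. It has at most $k_0+\theta n/m+n/M\le1.003k_0$ parts. The $k_0$ parts which end at a chosen site have size at least $m$.

In a group with fewer than $m^{0.97}$ skeleton sites, these sites and their non-large bushes account for a load of at most $6m^{0.99}\le m/2$. Such a group therefore carries at least $m/2$ sites of large bushes. So there are at most $2\theta n/m\le0.003k_0$ such groups. Our choices thus yield at least $m^{0.96k_0}$ distinct partitions of $T$.

Suppose that $T$ does not satisfy the conclusion of the lemma. In each partition, at most $\theta n/(4m)\le0.001k_0$ of the $k_0$ distinguished parts are good, and the others are bad. Lemma~\ref{th:cells}(ii) and \eqref{eq:bad} bound the weight of all such $T$ with a given $k_0$ by
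\[
m^{-0.96k_0}\sum_{k\le1.003k_0}(Cm^3)^k\,(Cm^{-2.45})^{0.999k_0}\le m^{-0.3k_0}.
\]
The sum over $k_0\ge N/(13m)$ is less than $\frac12\exp(-N^{0.55})$.
\end{proof}

\section{Amplification: proof of Theorem~\ref{th:main}}\label{sec:amp}

In one window, Proposition~\ref{th:window} gives a linear statistic whose shift under $\bbP_T$ is comparable to its standard deviation. We first add up many windows to make this ratio large. Each further window then raises the ratio to a fixed power, and this growth eventually violates Lemma~\ref{th:transport}(i).

\subsection{The statistics}
Let $J$ be a large integer, fixed below in terms of $\beta$ and $c_1$ only. Choose $r_{1-J}$ large, depending on $J$. For $i\ge1-J$, let $M_i,N_i,U_i$ be the objects associated with $r=r_i$ in Section~\ref{sec:glue}, and set $r_{i+1}:=N_i^{10}$. By \eqref{eq:scales},
\begin{equation}\label{eq:growth}
\log N_i\le C(\log N_{i-1})^4,\qquad\text{so that}\qquad\log\log N_i=O(4^i)\quad\text{as }i\to\infty.
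\end{equation}

For $j<l$, the bound \eqref{eq:U} gives $\langle U_j,U_l\rangle\le|\Lambda_{2M_j}|^{1/2}r_l^{-3/2}\le1/J$. Hence
\[
\widetilde U:=(2J)^{-1/2}\sum_{j=1-J}^0U_j
\]
has norm at most $1$. Let $C_3:=(12!\,e^8)^{1/2}$, and define
\begin{gather*}
\Phi_0(o):=\sum_x\widetilde U(x-o)\,\xi^0_x,\\
S_i(o):=\sum_xU_i(x-o)\,\xi^i_x\,\Phi_{i-1}(x),\qquad\Phi_i(o):=\frac{S_i(o)^6}{C_3}\qquad(i\ge1).
\end{gather*}

\begin{lemma}\label{th:null}
For $i\ge0$, the variable $\Phi_i(o)$ depends only on the signs $\xi^0,\dots,\xi^i$ in $o+\Lambda_{N_i}$. It satisfies $|\Phi_i(o)|\le N_i^2$ and $\bbE[\Phi_i(o)^2]\le1$. For $i\ge1$ we have $\bbE e^{\pm S_i(o)}\le e^8$.
\end{lemma}

\begin{proof}
The case $i=0$ is immediate, and we proceed by induction. The range of dependence is at most $2M_i+N_{i-1}\le N_i$. Also $|S_i|\le|\Lambda_{2M_i}|^{1/2}N_{i-1}^2\le M_i^2$, so $|\Phi_i|\le N_i^2$.

Tile $\Z^3$ with cubes $Q$ of side $2N_{i-1}+1$, and set
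\[
X_Q:=\sum_{x\in Q}U_i(x-o)^2\,\Phi_{i-1}(x)^2 .
\]
We have $\sum_Q\bbE X_Q\le1$, and $X_Q\le|Q|\,r_i^{-3}N_{i-1}^4\le1/4$ by \eqref{eq:U}. Within each of the eight parity classes, the variables $X_Q$ are independent. We integrate first over $\xi^i$, then apply H\"older's inequality, and finally use $e^a\le1+2a$ for $a\in[0,1]$:
\[
\bbE e^{\pm S_i(o)}\le\bbE\exp\Big(\frac12\sum_QX_Q\Big)\le\max_{\text{class}}\ \prod_{Q\in\text{class}}\bbE e^{4X_Q}\le e^8 .
\]
It follows that $\bbE[S_i^{12}]\le12!\,\bbE\cosh S_i\le C_3^2$, which completes the induction.
\end{proof}

\subsection{Their mean under the tilted measures}
For a polymer $T$ and $o\in T$, define the deterministic quantities
\begin{gather*}
\varphi_0(T,o):=\beta_0\sum_{v\in T}\widetilde U(v-o),\\
\psi_i(T,o):=\beta_i\sum_{v\in T}U_i(v-o)\,\varphi_{i-1}(T,v),\qquad\varphi_i:=\frac{\psi_i^6}{C_3}\qquad(i\ge1).
\end{gather*}
They are non-negative, increasing in $T$, and invariant under joint translation of $T$ and $o$. Under $\bbP_T$ the field $\xi^i$ is independent of $\Phi_{i-1}$. So Lemma~\ref{th:signs} and Jensen's inequality give, by induction,
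\begin{equation}\label{eq:mean}
\bbE_TS_i(o)\ge\psi_i(T,o),\qquad\bbE_T\Phi_i(o)\ge\varphi_i(T,o).
\end{equation}
Set
\[
Q_0:=\frac{c_1\beta\sqrt J}3,\qquad Q_i:=\frac1{C_3}\Big(\frac{c_1\beta_iQ_{i-1}}2\Big)^6\quad(i\ge1).
\]

\begin{lemma}\label{th:signal}
For every $i\ge0$ there is a family $\cD_i$ of shapes, with $w(\cD_i)\le e^{-\sqrt{N_i}}$, such that every $N_i$-cell $T\notin\cD_i$ satisfies
\[
\frac1{|T|}\sum_{o\in T}\varphi_i(T,o)\ge Q_i
\qquad\text{and, if $i\ge1$,}\qquad
\frac1{|T|}\sum_{o\in T}\psi_i(T,o)\ge\frac{c_1\beta_iQ_{i-1}}2 .
\]
\end{lemma}

\begin{proof}
We start with $i=0$. An $N_j$-cell $P$ which satisfies the conclusion of Proposition~\ref{th:window} for $r_j$ has
\[
\sum_{o,v\in P}U_j(v-o)\ge c_1|P| .
\]
Apply that proposition for $j=0$, and Lemma~\ref{th:cells}(iv) for each $j<0$. Outside a family of weight at most $J\exp(-N_0^{0.55})\le e^{-\sqrt{N_0}}$, for every $j\in\{1-J,\dots,0\}$ at least half of $T$ is covered by disjoint $N_j$-cells of this kind. Summing over $j$, the average of $\varphi_0$ is at least $\beta(2J)^{-1/2}Jc_1/2\ge Q_0$.

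Now let $i\ge1$. We discard the exceptional family of Proposition~\ref{th:window} for $r_i$. We also discard that of Lemma~\ref{th:cells}(iv), applied with $m=N_{i-1}$ and $\cD=\cD_{i-1}$. Their union $\cD_i$ has weight at most $e^{-\sqrt{N_i}}$.

For $T\notin\cD_i$, consider the resulting function $\rho$ and partition into $N_{i-1}$-cells. The cells in $\cD_{i-1}$ contribute to $\sum_T\rho$ at most $6N_{i-1}^{-1/3}|T|\log M_i$. By \eqref{eq:growth}, this is less than $c_1|T|/2$.

Every other cell $P$ has diameter at most $6N_{i-1}\le r_i$, so $u_T\ge\max_P\rho$ on $P$. Using monotonicity and the induction hypothesis, we get
\[
\sum_{v\in P}u_T(v)\,\varphi_{i-1}(T,v)\ge\Big(\max_P\rho\Big)\sum_{v\in P}\varphi_{i-1}(P,v)\ge Q_{i-1}\sum_{v\in P}\rho(v).
\]
Summing over these cells,
\[
\sum_{o\in T}\psi_i(T,o)=\beta_i\sum_{v\in T}u_T(v)\,\varphi_{i-1}(T,v)\ge\frac{c_1\beta_iQ_{i-1}}2\,|T| .
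\]
The bound on $\varphi_i$ follows by Jensen's inequality.
\end{proof}

\subsection{End of the proof}
We have $Q_i=\kappa\,64^{-i}Q_{i-1}^6$, where $\kappa:=(c_1\beta/2)^6/C_3$. Fix $J$ so that $Q_0\ge\max(64,64/\kappa)$. By induction $Q_{i-1}\ge64^i/\kappa$ and $Q_i\ge Q_{i-1}^5$ for all $i\ge1$. Hence
\begin{equation}\label{eq:Q}
\log Q_i\ge5^i .
\end{equation}

On the other hand, by Lemma~\ref{th:cells}(iii), the $N_i$-cells outside $\cD_i$ have weight at least $cN_i^{-2}$. Root each of them at a site where $\psi_i$ is maximal. By \eqref{eq:mean} and Lemma~\ref{th:signal}, the rooted polymers $T$ obtained in this way satisfy $\bbE_TS_i(0)\ge c_1\beta_iQ_{i-1}/2$. Lemma~\ref{th:transport}(i) and Lemma~\ref{th:null} then give
\[
cN_i^{-2}\le(6N_i)^C\exp\big(-c\,(c_1\beta_iQ_{i-1}/2-8)\big).
\]
Thus $Q_{i-1}\le C2^i\log N_i$, and \eqref{eq:growth} yields $\log Q_{i-1}=O(4^i)$. This contradicts \eqref{eq:Q} for $i$ large. The assumption that there is no gap is therefore false, and Theorem~\ref{th:main} is proved.\qed

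\end{document}
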